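\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\pol}{\mathit{Pols}}

\newcommand{\FF}{{\mathbf{F}}}
\newcommand{\HH}{{\mathbf{H}}}
\newcommand{\QQ}{{\mathbf{Q}}}
\newcommand{\ZZ}{{\mathbf{Z}}}
\newcommand{\Fq}{\FF_q}
\newcommand{\frakb}{{\mathfrak b}}
\newcommand{\frakd}{{\mathfrak d}}
\newcommand{\frakp}{{\mathfrak p}}
\newcommand{\calL}{{\mathcal{L}}}
\newcommand{\calO}{{\mathcal{O}}}
\newcommand{\calS}{{\mathcal{S}}}
\newcommand{\smat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\begin{document}

\title[From polarizations to quaternion ideals]
{Passing directly from polarizations\\ to quaternion ideals}
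\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{principal polarization} on the square of an elliptic curve with complex
multiplication amounts to a positive definite unimodular Hermitian matrix. Using
a classification due to Hayashida, Howe proved that a category of these matrices
is equivalent to the category of rank-$1$ projective modules over a quaternion
order. We give a short proof that needs no such classification. Each Hermitian
matrix makes its own underlying lattice into a quaternionic module, and Howe's
morphisms are exactly the module homomorphisms.

We also shorten the proof of Howe's application of the equivalence to genus-$2$
curves of small defect, and we remove its hypothesis on the class group.
\end{abstract}

\maketitle

\section{Introduction}
\label{S:intro}

For an elliptic curve $E$ whose endomorphism ring is a maximal imaginary
quadratic order $\calO$, the principal polarizations on $E\times E$ are given by
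the positive definite Hermitian matrices of determinant $1$ in $M_2(\calO)$. To
classify these matrices is therefore to classify the genus-$2$ curves, smooth or
reducible, with Jacobian $E\times E$. This paper concerns the translation of that
problem into the arithmetic of a quaternion order.

The link between binary Hermitian forms and quaternion ideals goes back at least
to work of Latimer~\cite{Latimer} in the 1930s. In 1968
Hayashida~\cite{Hayashida} used a bijection between classes of forms and classes
of ideals to count the curves with Jacobian $E\times E$. In 2015 Howe defined a
category $\pol E^2$ of polarizations and promoted the bijection to an equivalence
of categories~\cite[Theorem~4.2]{Howe}. From the equivalence he deduced that,
under suitable hypotheses, a search through Richelot isogenies finds all of these
curves over a finite field~\cite[Theorem~5.8]{Howe}. The two theorems support his
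algorithm for constructing genus-$4$ curves with many points. (The estimate of
that algorithm's running time is heuristic, and we make no claim about it.)

Howe proves the equivalence by choosing a triangular factorization of each
Hermitian matrix, computing generators for an associated ideal, and comparing two
descriptions of the morphisms as intersections inside a matrix algebra. For the
fact that every ideal class occurs he appeals to~\cite[\S3]{Hayashida}, which is
the theorem itself at the level of isomorphism classes. We know of no other proof.
A related equivalence of Savin and Zhao~\cite{SavinZhao} matches quaternion
\emph{orders} with Hermitian lattices that have a vector of length~$1$; among our
polarizations it applies only to the class of the identity matrix.

Our starting point is that the equation defining a morphism in $\pol E^2$ says
that a matrix intertwines two antilinear operators of square $-1$. So $\pol E^2$
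is already a full subcategory of the category of modules over the quaternion
order, and no calculation with morphisms is needed. To see which modules occur, it
is enough to take a $2\times2$ determinant. The only structure theorem we use is
Steinitz's description of lattices over a Dedekind domain.

In Section~\ref{S:category} we recall the definitions, and in
Section~\ref{S:equiv} we prove the equivalence, which is Theorem~\ref{T:equiv}.
The two remaining sections are supplements to that proof. In
Section~\ref{S:hypotheses} we show that neither the condition on the discriminant
nor the meaning of ``rank~$1$'' can be relaxed. In Section~\ref{S:genus2} we
reprove the result on Richelot isogenies, without Howe's assumption that the class
group has exponent greater than~$2$. There, and only there, we use strong
approximation, as he does.

\subsection*{Acknowledgments}
The antilinear operator of Section~\ref{S:equiv} is classical. It is the Hodge
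star of a Hermitian plane, and it underlies the description of the special unitary
group of the plane by quaternions; for the arithmetic of that description
see~\cite{Shimura}. Attaching to an ideal its rescaled norm form is the recipe of
Latimer and Hayashida. Our contribution is to read Howe's category in these terms.
In Section~\ref{S:genus2}, the use of strong approximation (which Howe credits to
Voight) and the device of restarting a path at its last product surface both come
from~\cite{Howe}.

\section{The category of polarizations and its quaternion order}
\label{S:category}

Let $K$ be an imaginary quadratic field, with ring of integers $\calO$,
discriminant $\Delta$, norm $N$, and trace $\Tr$. Let $E$ be an elliptic curve,
over any field, with $\End E\cong\calO$. For a matrix $P$ over $K$ we write
$\overline P$ for the entrywise conjugate and $P^*$ for the conjugate transpose.
For $P=\smat abcd$ we put
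\[
P'=\begin{bmatrix}\overline d&-\overline c\\-\overline b&\overline a\end{bmatrix}
  = i^{-1}\,\overline P\, i,
\qquad\text{where}\quad i=\begin{bmatrix}0&-1\\1&0\end{bmatrix}.
\]
Thus $P'$ is the adjugate of $P^*$, and $P'P^*=(\overline{\det P})\,I$.

Howe's category $\pol E^2$ has as objects the positive definite Hermitian matrices
of determinant $1$ in $M_2(\calO)$. Its morphisms are given by
\[
\Hom(L,M)=\{P\in M_2(\calO): MP=P'L\},
\]
and they compose by matrix multiplication.

Embed $K$ in $M_2(K)$ by $\alpha\mapsto\smat{\alpha}00{\overline\alpha}$. The
solutions of $x=x'$ in $M_2(K)$ are the matrices
\[
\alpha+i\beta=\begin{bmatrix}\alpha&-\overline\beta\\ \beta&\overline\alpha\end{bmatrix}
\qquad(\alpha,\beta\in K),
\]
and they multiply according to the rules
\begin{equation}
\label{EQ:rules}
i^2=-1,\qquad \alpha i=i\overline\alpha.
\end{equation}
They form a definite quaternion algebra $\HH$ over $\QQ$, with reduced norm
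$\det(\alpha+i\beta)=N(\alpha)+N(\beta)$. The ring $R=\End I$ is the order
$\calO\oplus i\calO$, which is called $\overline{\calO}[i]$ in~\cite{Howe}.
Composition makes $\Hom(I,L)$ a right $R$-module, so we have a functor
\[
F=\Hom(I,-)
\]
from $\pol E^2$ to right $R$-modules.

All modules below are finitely generated right modules, and a subscript $p$ means
the tensor product with $\ZZ_p$. An $R$-module $V$ is \emph{projective of
rank~$1$} if it is locally free of rank~$1$, that is, if $V_p\cong R_p$ for every
prime $p$. (Section~\ref{S:hypotheses} deals with the weaker meaning that one
might give to this phrase.)

\section{The equivalence of categories}
\label{S:equiv}

For a Hermitian matrix $L\in M_2(K)$ of determinant $1$, define an antilinear
operator on the space $K^2$ of column vectors by
\[
\sigma_L v=i\,\overline{Lv}.
\]

\begin{lemma}
\label{L:sigma}
Let $L,M\in M_2(K)$ be Hermitian of determinant $1$, let $P\in M_2(K)$, and let
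$v\in K^2$. Then
\begin{enumerate}
\item $\sigma_L^2=-1$\textup{;}
\item $\sigma_MP=P\sigma_L$ if and only if $MP=P'L$\textup{;}
\item $\det(v,\sigma_Lv)=v^*Lv$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we have $\sigma_L^2v=i\,\overline L\,iLv=-L'L^*v=-v$. For (2), compare
$\sigma_MPv=i\,\overline{MPv}$ with
$P\sigma_Lv=i\,(i^{-1}Pi)\,\overline{Lv}=i\,\overline{P'Lv}$. For (3), take $w=Lv$
in the identity $\det(v,i\overline w)=w^*v$.
\end{proof}

\begin{theorem}[Howe]
\label{T:equiv}
If $8\nmid\Delta$, then $F$ is an equivalence from $\pol E^2$ to the category of
rank-$1$ projective right $R$-modules.
\end{theorem}

\begin{proof}
Let $L$ be an object of $\pol E^2$. The operator $\sigma_L$ preserves $\calO^2$,
is antilinear, and has square $-1$. By~\eqref{EQ:rules}, we can therefore make
$\calO^2$ into a right $R$-module $V_L$ by letting $\calO$ act by scalars and $i$
act by $\sigma_L$.

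Identify $\HH$ with $K^2$ by sending a matrix to its first column. Right
multiplication by $K$ becomes scalar multiplication, and right multiplication by
$i$ becomes $\sigma_I$. In particular $V_I=R$, and $\End I$ acts on it by left
multiplication.

\emph{Full fidelity}:
An $R$-linear map $V_L\to V_M$ is a matrix $P\in M_2(\calO)$ with
$P\sigma_L=\sigma_MP$. So Lemma~\ref{L:sigma}(2) says that
\[
\Hom(L,M)=\Hom_R(V_L,V_M).
\]
In particular $F(L)=\Hom_R(R,V_L)$, which evaluation at $1$ identifies with the
module $V_L$. Under this identification $F(P)=P$, so $F$ is fully faithful.

\emph{Local freeness}:
Let $p$ be a prime. If $v\in\calO^2$ satisfies $p\nmid v^*Lv$, then by
Lemma~\ref{L:sigma}(3) the vectors $v$ and $\sigma_Lv$ are an $\calO_p$-basis of
$\calO_p^2$; that is, $v$ is an $R_p$-basis of $(V_L)_p$.

Suppose there is no such $v$, and write
$L=\smat{k}{\alpha}{\overline\alpha}{\ell}$. Trying the vectors $(1,0)$, $(0,1)$,
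and $(1,\overline\alpha\gamma)$, we find that $p$ divides $k$, $\ell$, and
$N(\alpha)\Tr\gamma$ for every $\gamma\in\calO$. Since
\[
N(\alpha)=k\ell-1\equiv-1\pmod{p^2},
\]
every element of $\calO$ has trace divisible by $p$. Hence $p=2$ and $\Delta$ is
even. As $8\nmid\Delta$, we have $\calO=\ZZ[\sqrt{-m}]$ with $m\equiv1\bmod4$. But
then $N(\alpha)$ is congruent modulo $4$ to a sum of two squares, and $-1$ is not.
This contradiction shows that $V_L$ is projective of rank~$1$.

\emph{Surjectivity}:
Let $V$ be projective of rank $1$. Then $V$ is torsion-free and $V\otimes\QQ$ is
one-dimensional over the division algebra $\HH$, so we may take $V$ to be a
$\sigma_I$-stable $\calO$-lattice in $\HH=K^2$. Let $\frakd$ be the fractional
ideal of $\calO$ generated by the determinants $\det(v,w)$ with $v,w\in V$. For
each $p$ we have $V_p=x_pR_p$ for some $x_p\in\HH_p^\times$. The columns of $x_p$
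are an $\calO_p$-basis of $V_p$, so $\frakd_p$ is generated by $\det x_p$, which
lies in $\QQ_p$. Therefore $\frakd=n\calO$ for a positive rational number $n$.

By Steinitz's theorem, $V=v\calO\oplus w\frakb$ for some vectors $v,w$ and some
fractional ideal~$\frakb$. Then $\det(v,w)\,\frakb=n\calO$, so after rescaling $w$
we have $\frakb=\calO$ and $\det(v,w)=n$. Let $S$ be the matrix with columns $v$
and $w$, and set
\[
L=S^*S/n.
\]
This matrix is Hermitian and positive definite, and has determinant $1$. Also
$S'L=S$, so $\sigma_IS=S\sigma_L$ by Lemma~\ref{L:sigma}(2). Because $\sigma_I$
preserves $V=S\calO^2$, the operator $\sigma_L$ preserves $\calO^2$, which means
that $L$ has entries in $\calO$. Thus $L$ is an object of $\pol E^2$, and $S$ is
an isomorphism from $V_L$ to $V$.
\end{proof}

\section{Interlude on the hypotheses}
\label{S:hypotheses}

The rank of a projective module is not defined in~\cite{Howe}, and one could try
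asking only that $V\otimes\QQ\cong\HH$. The next proposition shows that this
variant of Theorem~\ref{T:equiv} is, for each $\Delta$, either the same statement
or a false one. It also shows that the restriction on $\Delta$ is necessary.

\begin{proposition}
\label{P:sharp}
\leavevmode
\begin{enumerate}
\item If $8\mid\Delta$, then some $F(L)$ is not projective.
\item Suppose $8\nmid\Delta$. The projective modules $V$ with
      $V\otimes\QQ\cong\HH$ are all locally free if and only if $\Delta$ has no
      prime factor $p\equiv1\bmod4$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $p$ divide $\Delta$, and let $\frakp$ be the prime of $\calO$ above $p$. Then
$\frakp R$ is a two-sided ideal with square $pR$, and
$R/\frakp R\cong\FF_p[x]/(x^2+1)$. If $p\not\equiv1\bmod4$ this quotient is a local
ring, so $R_p$ is local and its projective modules are free.

If $8\mid\Delta$, then $\calO=\ZZ[\sqrt{-m}]$ with $m\equiv2\bmod4$. The object
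\[
L=\begin{bmatrix}2&1+\sqrt{-m}\\1-\sqrt{-m}&1+m/2\end{bmatrix}
\]
has even diagonal entries, and all traces from $\calO$ are even, so $v^*Lv$ is
always even. By Lemma~\ref{L:sigma}(3) the module $(V_L)_2$ is not free, so $V_L$
is not projective. This proves~(1).

Now suppose $8\nmid\Delta$ and that no prime $p\equiv1\bmod4$ divides $\Delta$. Let
$V\subset\HH$ be a projective $R$-lattice, and define $\frakd$ as before. We have
$\det(\sigma_Iv,\sigma_Iw)=\overline{\det(v,w)}$, so $\frakd=\overline\frakd$, and
$\frakd_p$ is generated by a power of $p$ whenever $p\nmid\Delta$. The same is true
when $p\mid\Delta$, because then $V_p$ is free. So $\frakd$ has a rational
generator. That is all the proof of surjectivity requires, so $V$ is isomorphic to
some $V_L$ and is locally free.

Finally, suppose a prime $p\equiv1\bmod4$ divides $\Delta$. The kernels $J_1$ and
$J_2$ of the two ring homomorphisms $R\to\FF_p$ have sum $R$ and intersection
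$\frakp R\cong\frakp\otimes_\calO R$. Hence $J_1\oplus J_2\cong R\oplus\frakp R$,
and $J_1$ is projective. But $J_1$ has index $p$ in $R$, whereas the index of
$xR_p$ in $R_p$ is the square $\lvert\det x\rvert_p^{-2}$. So $J_1$ is not locally
free.
\end{proof}

\section{Reaching genus-\texorpdfstring{$2$}{2} curves by Richelot isogenies}
\label{S:genus2}

A \emph{$(2,2)$-isogeny} $(A,\lambda)\to(B,\mu)$ of principally polarized abelian
surfaces is an isogeny that pulls $\mu$ back to $2\lambda$. When both surfaces are
Jacobians it is called a \emph{Richelot isogeny}. On $E^2$, the pullback of the
polarization $M$ by the matrix $P$ is $P^*MP$. All isogenies in this section are
defined over the base field.

We will use three standard theorems.
\begin{itemize}
\item \emph{The norm theorem}~\cite[Th\'eor\`eme~III.4.1]{Vigneras}: Every positive
      rational number is the reduced norm of an element of $\HH$.
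\item \emph{Strong approximation}~\cite[Th\'eor\`eme~III.4.3]{Vigneras}: If $\HH$
      is split at $2$, then the group $\HH^1$ of elements of reduced norm $1$ is
      dense in the restricted product of the groups $\HH_p^1$ over the odd
      primes~$p$.
\item \emph{Weil's classification}~\cite[Theorem~3.1]{GGR}: A principally
      polarized abelian surface over $\Fq$ is the Jacobian of a smooth genus-$2$
      curve over $\Fq$, or a product of two elliptic curves over $\Fq$ with the
      product polarization, or the Weil restriction of an elliptic curve
      over~$\FF_{q^2}$.
\end{itemize}

\begin{lemma}
\label{L:power}
If $\Delta$ is odd and $L$ is an object of $\pol E^2$, then $v^*Lv$ is a power of
$2$ for some $v\in\calO^2$.
\end{lemma}

\begin{proof}
The element of $F(L)$ that corresponds to $v\in V_L$ has columns $v$ and
$\sigma_Lv$, so its determinant is $v^*Lv$. We must therefore find an element of
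$F(L)$ whose determinant is a power of $2$.

By the norm theorem we can write $F(L)\otimes\QQ=P\HH$ with $\det P=1$. For each
odd prime $p$, consider the open set
\[
U_p=\{x\in\HH_p^1: Px\in F(L)_p\},
\]
which equals $\HH_p^1\cap R_p$ for almost all $p$. We saw in the proof of
Theorem~\ref{T:equiv} that some element of $F(L)$ has determinant prime to $p$.
Every unit of $\ZZ_p$ has the form $a^2+b^2=\det(a+ib)$ with $a,b\in\ZZ_p$, so
$F(L)_p$ has an element of determinant $1$, and $U_p$ is nonempty.

Since $2$ is unramified in $K$, the number $-1$ is a norm from $K_2$, and so $\HH$
is split at~$2$. Strong approximation now gives an $x\in\HH^1$ that lies in every
$U_p$. For large $r$ the matrix $2^rPx$ lies in $F(L)$, and its determinant is
$4^r$.
\end{proof}

Given such a vector, we can write down a chain of isogenies explicitly. This takes
the place of the analysis of Weil pairings by which an isogeny is factored
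in~\cite{Howe}.

\begin{proposition}
\label{P:chain}
If $\Delta\equiv5\bmod8$, then for every object $L$ of $\pol E^2$ there is a chain
of $(2,2)$-isogenies
\[
(E^2,I)\cong(E^2,L_0)\to(E^2,L_1)\to\cdots\to(E^2,L_n)\cong(E^2,L).
\]
\end{proposition}

\begin{proof}
Choose $v\in\calO^2$ with $v^*Lv=2^n$ and with $n$ minimal. The coordinates of $v$
generate an ideal that contains $2^n$ and, by minimality, is not contained in
$2\calO$. As $2\calO$ is prime, this is the unit ideal, so $v$ is the first column
of some $U\in\SL_2(\calO)$. Write
$U^*LU=\smat{2^n}{\alpha}{\overline\alpha}{\ell}$, and set
\[
L_j=\begin{bmatrix}2^j&\alpha\\ \overline\alpha&2^{n-j}\ell\end{bmatrix}
\quad(0\le j\le n),
\qquad
D=\begin{bmatrix}1&0\\0&2\end{bmatrix},
\qquad
T=\begin{bmatrix}1&\alpha\\0&1\end{bmatrix}.
\]
Each $L_j$ is an object of $\pol E^2$, and we have $L_0=T^*T$, \
$D^*L_jD=2L_{j-1}$, and $L_n=U^*LU$.
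\end{proof}

Given a list $\calL$ of elliptic curves over $\Fq$, Algorithm~5.7 of~\cite{Howe}
builds a list $\calS$ of smooth genus-$2$ curves over $\Fq$, up to isomorphism, in
two stages. First it collects the curves whose Jacobians are $(2,2)$-isogenous to
a product $E_1\times E_2$ with $E_1,E_2\in\calL$, the case $E_1=E_2$ included.
Then it closes this collection under Richelot isogenies. Recall that an elliptic
curve over $\Fq$ has \emph{defect} $d$ if it has $q+1+\lfloor2\sqrt q\rfloor-d$
rational points.

\begin{theorem}
\label{T:genus2}
Let $q$ be an odd prime power and let $d\ge0$ be an integer for which
$t=\lfloor2\sqrt q\rfloor-d$ is positive and prime to $2q$. Take $\calL$ to be the
list of all elliptic curves of defect $d$ over $\Fq$. If $E\in\calL$ has complex
multiplication by a maximal order, then every genus-$2$ curve $C$ over $\Fq$ whose
unpolarized Jacobian is isomorphic to $E^2$ appears in $\calS$.
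\end{theorem}

\begin{proof}
We have $t^2-4q\equiv5\bmod8$, and this number is an odd square times the
discriminant $\Delta$ of $\End E$, so $\Delta\equiv5\bmod8$.
Proposition~\ref{P:chain} gives a chain of $(2,2)$-isogenies from $E\times E$, with
the product polarization, to the polarized Jacobian of $C$. Every surface in the
chain has Weil polynomial $(x^2+tx+q)^2$. This is not a polynomial in $x^2$, so no
surface in the chain is a Weil restriction.

The chain begins with a product and does not end with one, since the theta divisor
$C$ is irreducible. Let $E_1\times E_2$ be the last product that occurs. Its
factors are isogenous to $E$, so they belong to $\calL$. By Weil's classification,
all later surfaces are Jacobians of smooth curves over $\Fq$. The first of these
curves enters $\calS$ in the first stage of the algorithm, and the others, ending
with $C$, are in $\calS$ after the second.
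\end{proof}

\end{document}
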